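\documentclass{article}
\usepackage{fullpage,mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dc}{d^c}
\newcommand{\dm}{d^m}

\title{Computing the 3-Core in Semi-Centroid Clustering\\ by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-centroid clustering, an agent pays its distance to the center of its cluster plus its maximum distance to a member of that cluster, and the two distances may come from unrelated metrics. \citet{CSY26} show that the $3$-core is never empty. Their construction repeatedly solves an NP-hard problem, and their efficient algorithm reaches only the $(3+2\sqrt3)$-core.

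We give a local search that reaches the factor $3$ without any NP-hard step. For arbitrary metrics, it yields a clustering in the $3$-core in polynomial time for every fixed number of clusters. For any number of clusters, it yields a clustering in the $(3+\varepsilon)$-core in quasi-polynomial time when the aspect ratio is polynomial. It also shows that finding a $3$-core clustering is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$. When the agents are feasible centers, every center can be taken to be a member of its own cluster. Finally, we raise the lower bound to $2.2055$, and improve the existential bound for the weighted single metric loss from $\min\{2/\lambda,3\}$ to $(3+\lambda)/(1+\lambda)$.
\end{abstract}

\section{Introduction}

When the points to be clustered are people, a good clustering should not leave any large group with a justified complaint. Proportional fairness makes this precise. If $n$ agents are divided into $k$ clusters, then any $n/k$ of them are entitled to a cluster of their own. A clustering is in the \emph{$\alpha$-core} if no such group can use its entitlement to cut the loss of each of its members by a factor of more than $\alpha$.

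\citet{CFLM19} introduced this criterion for agents who care about the distance to their center, and \citet{CMS24} for agents who care about the other members of their cluster. \citet{CSY26} combine the two in \emph{semi-centroid clustering}. Under their \emph{dual metric loss}, a student who is placed in a project team may measure the topic in one metric and the teammates in another. Their main result has two parts: a clustering in the $3$-core always exists, and one in the $(3+2\sqrt3)$-core can be found in polynomial time.

The gap between the two parts has a single cause. The construction repeatedly extracts a \emph{most cohesive cluster}, that is, a group of $\lceil n/k\rceil$ agents and a center that minimize the largest loss in the group. This is NP-hard even for $k=2$ and distances in $\{0,1,2\}$, where it asks for a clique on half the vertices of a graph. The efficient algorithm approximates this step, and the error enters the final factor. It is therefore natural to ask whether the factor $3$ is itself NP-hard to reach.

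We show that it is not, unless $\mathrm{NP}=\mathrm{coNP}$. Our algorithm never looks for a cohesive group. It maintains a fractional coloring which proves that no group can deviate, and it reads the clustering off one color class.

\subsection{Our Results}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\toprule
& Earlier published bound & This work\\
\midrule
Polynomial time, fixed $k$ & $3+2\sqrt3$ & $3$\\
Quasi-polynomial time, polynomial aspect ratio & $3+2\sqrt3$ & $3+\varepsilon$\\
Solvable by a reduction to PLS & $3+2\sqrt3$ & $3$\\
Lower bound & $2.1508$ & $2.2055$\\
\midrule
Existence, weighted single metric loss & $\min\{2/\lambda,3\}$ & $\frac{3+\lambda}{1+\lambda}$\\
\bottomrule
\end{tabular}
\caption{Core approximations. The first four rows concern the dual metric loss with arbitrary metrics. The earlier upper bounds are due to \citet{CSY26}, and the earlier lower bound to \citet{CDO26a}.}
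\label{tab:results}
\end{table}

Table~\ref{tab:results} summarizes our results. The first three rows (Theorems~\ref{thm:exact} and~\ref{thm:quasi}) bring the computable factor down to the existential one, with no geometric assumption on either metric. Each cluster that we output is centered at a feasible center nearest to one of its own members. If $\calM=\calN$, each center thus belongs to its own cluster. \citet{CSY26} propose this constraint as a direction for future work, and we meet it at no cost in the factor.

For the dual metric loss, the earlier lower bounds are inherited from centroid clustering. Ours (Theorem~\ref{thm:lower}) uses both metrics and can be checked by hand. The last row (Theorem~\ref{thm:weighted}) is a strict improvement for every $\lambda\in(0,1)$.

Two natural goals remain out of reach. We do not obtain the factor $3$ in polynomial time when both $k$ and the distances are unrestricted, and we do not improve the existential factor $3$ for general dual metrics.

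\subsection{Related Work}

For centroid clustering, \citet{CFLM19} prove an upper bound of $1+\sqrt2$ and a lower bound of $2$. \citet{CDO26a} raise the latter to $2.1508$ by computer search. For non-centroid clustering with the maximum-distance loss, \citet{CMS24} prove an upper bound of $2$, and \citet{BDKP25} a lower bound of $2^{1/5}$.

Closest to our upper bounds is the work of \citet{CDO26b} on centroid clustering when every agent is a feasible center. They obtain the $2$-core by using the theorem of \citet{Scarf67} to find thresholds that no coalition can beat, and then serving each agent through a selected agent with a smaller threshold. We follow this two-step outline, but replace the fixed-point theorem by a local search, and we must also control the radius of each cluster. Moving vertices between color classes to improve a potential goes back to \citet{Lov66}. Lexicographic potentials of a similar flavor appear in hypergraph matching \citep{Hax95,AFS12}. Our lower bound passes from one cluster to many by taking distant copies of a gadget, as in \citet{CFLM19} and \citet{CDO26a}.

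\section{Preliminaries}

\subsection{Clustering Model}

An instance consists of a set $\calN$ of $n$ agents, a finite nonempty set $\calM$ of feasible centers, an integer $1\le k\le n$, a pseudometric $\dc$ on $\calN\cup\calM$, and a pseudometric $\dm$ on $\calN$. A clustering $\calX$ partitions $\calN$ into at most $k$ nonempty clusters and assigns a center to each. We write $q=\lceil n/k\rceil$, so that $n\le kq<2n$. For every agent $j$, fix a center $x_j\in\calM$ minimizing $\dc(j,x_j)$.

In statements about running time, distances are rational and $\|I\|$ is the length of the input. The \emph{aspect ratio} $\Delta$ is the ratio of the largest to the smallest positive number among the distances $\dc(i,x)$ and $\dm(i,j)$, where $i,j\in\calN$ and $x\in\calM$. We assume that one of these is positive, since otherwise all losses are zero.

\subsection{Loss Functions}

The \emph{dual metric loss} of agent $i$ in a cluster $C\ni i$ with center $x$ is
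\[
\ell_i(C,x)=\dc(i,x)+\max_{j\in C}\dm(i,j),
\]
and $\ell_i(\calX)$ denotes its loss in its own cluster of $\calX$. Every loss is at most $\Lambda=\max_{i,x}\dc(i,x)+\max_{i,j}\dm(i,j)$. The \emph{weighted single metric loss} is the case $\dc=(1-\lambda)d$ and $\dm=\lambda d$, for a pseudometric $d$ and $\lambda\in[0,1]$.

To treat both losses together, call an instance \emph{$\lambda$-separated} if $\lambda\,\dc(i,j)\le(1-\lambda)\,\dm(i,j)$ for all agents $i,j$. Every instance is $0$-separated, and a weighted instance with parameter $\lambda$ is $\lambda$-separated. Let
\[
\alpha_\lambda=1+\frac{2}{1+\lambda}=\frac{3+\lambda}{1+\lambda},\qquad\text{so that }\alpha_0=3.
\]

\subsection{Proportional Fairness Guarantees}

\begin{definition}[The Core]
For $\alpha\ge1$, a set $S\subseteq\calN$ with $|S|\ge q$ \emph{deviates} from $\calX$ with center $y\in\calM$ if $\alpha\,\ell_i(S,y)<\ell_i(\calX)$ for all $i\in S$. A clustering from which no set deviates is in the \emph{$\alpha$-core}.
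\end{definition}

\section{The Core}

We treat the dual metric loss in Section~\ref{sec:dual}, prove the lower bound in Section~\ref{sec:lower}, and specialize to the weighted loss in Section~\ref{sec:weighted}.

\subsection{Dual Metric Loss}\label{sec:dual}

Our main results are the following two theorems. Recall that PLS is the class of local search problems in which solutions can be recognized, initialized, evaluated and locally improved in polynomial time \citep{JPY88}.

\begin{theorem}\label{thm:exact}
For the dual metric loss, a clustering in the $3$-core can be computed in time $\|I\|^{O(k)}$. Moreover, with $k$ part of the input, finding such a clustering reduces in polynomial time to a problem in PLS. Hence, it is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$.
\end{theorem}

\begin{theorem}\label{thm:quasi}
For the dual metric loss and rational $\varepsilon\in(0,1]$, a clustering in the $(3+\varepsilon)$-core can be computed in time $(nL)^{O(L)}\cdot\mathrm{poly}(\|I\|,\|\varepsilon\|)$, where $L=\lceil\varepsilon^{-1}\log_2(2\Delta)\rceil$. For fixed $\varepsilon$ and $\Delta\le\mathrm{poly}(n)$, the first factor is $n^{O(\log n)}$.
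\end{theorem}

In both theorems, the center of each cluster is $x_p$ for a member $p$ of that cluster. If $\calN\subseteq\calM$, we may take $x_p=p$.

The proofs assign a \emph{level} to each agent and establish two properties. Every large set contains an agent whose loss in that set exceeds the value of its level, and $k$ clusters suffice to give every agent about three times that value. We first formalize these properties, and then find the levels by local search.

\paragraph{Levels and tokens.}
A \emph{grid} is a sequence $0=w_0<w_1<\dots<w_s$ with $w_s\ge\Lambda$. It is \emph{$\eta$-fine} if, for every number $\ell=\dc(i,y)+\dm(i,j)$ with $i,j\in\calN$ and $y\in\calM$, the smallest grid point that is at least $\ell$ is at most $(1+\eta)\ell$. Note that every loss is such a number.

Fix an $\eta$-fine grid, and put $w_{-1}=-1$ and $A=2s+2$. The levels are $0,\dots,A$, and level $a$ has value
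\[
v(a)=w_{\lfloor a/2\rfloor-1}.
\]
Thus $v(0)<0$, $v(A)=w_s$, and each value below $w_s$ is used by two consecutive levels. For $a<A$, let $v^+(a)=w_{\lfloor a/2\rfloor}$ be the first grid point above $v(a)$. The repetition ensures that
\begin{equation}\label{eq:next}
v(h)\le v^+(a)\qquad\text{whenever } a<A \text{ and } h\le\min\{a+2,A\}.
\end{equation}

A \emph{token} is a pair $(j,h)$ of an agent $j$ and a level $h$, called its \emph{height}. Tokens $(i,h)$ and $(j,h')$ of distinct agents \emph{conflict} if some $y\in\calM$ satisfies
\[
\dc(i,y)+\dm(i,j)\le v(h)\qquad\text{and}\qquad \dc(j,y)+\dm(i,j)\le v(h').
\]
This can be tested in polynomial time. Lowering a token never creates a conflict, and any two tokens of height $A$ of distinct agents conflict.

\begin{definition}[Certified Levels]\label{def:cert}
A vector $(a_j)_{j\in\calN}$ of levels is \emph{certified} if there is a random set $J\subseteq\calN$ of size at most $k+1$ such that the tokens $(j,a_j)$, $j\in J$, are always pairwise non-conflicting, and $\Pr[j\in J]>1/q$ for every $j$ with $a_j\ge1$.
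\end{definition}

\begin{definition}[Plan]\label{def:plan}
A \emph{plan} is a set $P$ of at most $k$ tokens of distinct agents, who are called its \emph{pivots}. It \emph{serves} agent $j$ at level $a$ if one of the following holds.
\begin{enumerate}
\item[(i)] $a<A$, and $P$ contains a token $(j,h)$ with $h\le a+1$.
\item[(ii)] $a<A$, agent $j$ is not a pivot, and $(j,a+1)$ conflicts with some $(p,h)\in P$ with $h\le a+2$.
\item[(iii)] $a=A$, and $P$ contains a token of height $A$.
\end{enumerate}
\end{definition}

The first lemma shows that a plan with certified levels is all that we need.

\begin{lemma}\label{lem:plan}
Suppose that the instance is $\lambda$-separated, that $(a_j)$ is certified, and that a plan $P$ serves every agent $j$ at level $a_j$. From $P$ and $(a_j)$, one can compute in polynomial time a clustering in the $(1+\eta)\alpha_\lambda$-core, in which each cluster contains a pivot $p$ and has center $x_p$.
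\end{lemma}

\begin{proof}
For each $(p,h)\in P$, open a cluster with center $x_p$ and put $p$ in it. Let $R_p=v(h)-\dc(p,x_p)$. Add each non-pivot $j$ to the cluster of a token $(p,h)$ provided by (ii) or (iii). This defines a clustering $\calX$.

Every non-pivot $j$ in the cluster of $p$ satisfies
\begin{equation}\label{eq:radius}
\dm(j,p)\le R_p.
\end{equation}
In case (ii), this holds because $\dc(p,x_p)+\dm(j,p)\le\dc(p,y)+\dm(j,p)\le v(h)$ for the center $y$ of the conflict. In case (iii), it holds because $v(A)\ge\Lambda$.

Next, we claim that every agent $j$ with $a_j<A$ has
\begin{equation}\label{eq:loss}
\ell_j(\calX)\le\max\{\dc(j,x_j),\ \alpha_\lambda V\},\qquad\text{where }V=v^+(a_j)\ge0.
\end{equation}

\emph{Case 1: $j$ is a pivot, with token $(j,h)$.} By \eqref{eq:radius}, its loss is at most $\dc(j,x_j)+\max\{0,R_j\}=\max\{\dc(j,x_j),v(h)\}$. By (i) and \eqref{eq:next}, $v(h)\le V$.

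\emph{Case 2: $j$ is a non-pivot, assigned to $(p,h)$.} Adding the two inequalities of the conflict, and using the triangle inequality and \eqref{eq:next}, gives $\dc(j,p)+2\dm(j,p)\le2V$. Since the instance is $\lambda$-separated,
\[
(1+\lambda)\bigl(\dc(j,p)+\dm(j,p)\bigr)\le\dc(j,p)+2\dm(j,p)\le2V.
\]
By \eqref{eq:radius}, $R_p\ge0$ and the whole cluster lies within $\dm$-distance $R_p$ of $p$. Therefore,
\[
\ell_j(\calX)\le\dc(j,p)+\dc(p,x_p)+\dm(j,p)+R_p\le\frac{2V}{1+\lambda}+v(h)\le\alpha_\lambda V.
\]
This proves \eqref{eq:loss}.

Now take any $S$ with $|S|\ge q$ and any $y\in\calM$. Suppose that $\ell_j(S,y)\le v(a_j)$ for all $j\in S$. Then $a_j\ge1$ for all $j\in S$, and the tokens $(j,a_j)$, $j\in S$, conflict pairwise through $y$. The random set $J$ of Definition~\ref{def:cert} thus contains at most one member of $S$. But $\mathbb{E}|J\cap S|>|S|/q\ge1$, a contradiction.

Hence, some $j\in S$ has $\ell_j(S,y)>v(a_j)$. As $v(A)\ge\Lambda$, we have $a_j<A$. As the grid is $\eta$-fine, $v^+(a_j)\le(1+\eta)\ell_j(S,y)$. Also, $\dc(j,x_j)\le\ell_j(S,y)$. By \eqref{eq:loss}, $\ell_j(\calX)\le(1+\eta)\alpha_\lambda\,\ell_j(S,y)$, so $S$ does not deviate with $y$.
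\end{proof}

\paragraph{Algorithm description.}
Let $B=kqA+1$ and $T=qB$. We maintain $T$ sets of tokens, called \emph{colors}. For $a\ge1$, let $N_j(a)$ be the number of tokens of agent $j$, over all colors, that have height at least $a$. The \emph{rank} $r_j$ of $j$ is the largest $a\in\{1,\dots,A\}$ with
\[
N_j(a)\ge B+a,
\]
or $0$ if there is none. Note that $N_j(a)\ge B+r_j$ for all $1\le a\le r_j$. The colors form a \emph{configuration} if they satisfy the following two conditions.
\begin{itemize}
\item Each color contains at most $k+1$ tokens. These belong to distinct agents and are pairwise non-conflicting.
\item Each agent $j$ has at most $B+A$ tokens in total, and their heights lie between $1$ and $r_j+1$.
\end{itemize}

An agent tries to raise its rank by placing tokens of the next height. Formally, a pair $(j,c)$ of an agent and a color is a \emph{move} if $r_j<A$, the color $c$ has at most $k$ tokens, $c$ does not contain $(j,r_j+1)$, and every token of $c$ that conflicts with $(j,r_j+1)$ belongs to an agent of rank at least $r_j+2$. Algorithm~\ref{alg:ls} performs moves for as long as it can, breaking ties by a fixed rule.

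\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Token Local Search}\label{alg:ls}
\KwIn{An instance and a grid}
\KwOut{A configuration without moves}
Start with $T$ empty colors\;
\While{there is a move $(j,c)$}{
$a\gets r_j$\;
Remove from $c$ the token of $j$, if any, and all tokens that conflict with $(j,a+1)$\;
Insert $(j,a+1)$ into $c$\;
\lIf{$j$ has more than $B+A$ tokens}{discard a lowest one}\label{ln:discard}
Recompute the ranks, and lower every token $(i,h)$ with $h>r_i+1$ to height $r_i+1$\label{ln:trim}\;
}
\end{algorithm}

The key point is that higher ranks require slightly more tokens. An agent of rank at least $a+2$ can therefore give up a token without falling below rank $a+1$. This makes the search terminate.

\begin{lemma}\label{lem:progress}
Each move turns a configuration into a configuration, and it lexicographically increases the vector $(\Phi_1,\dots,\Phi_A)$, where
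\[
\Phi_h=\sum_{i\in\calN}\min\{N_i(h),\,B+h\}.
\]
Consequently, Algorithm~\ref{alg:ls} stops after $(nA)^{O(A)}$ moves.
\end{lemma}

\begin{proof}
Line~\ref{ln:trim} leaves $N_i(h)$ unchanged for $h\le r_i+1$ and makes it zero for larger $h$, so it does not change any rank. It creates no conflict. The two conditions on a configuration now follow directly from the steps of the move.

Let $j$ move at rank $a$. We examine the terms of $\Phi_1,\dots,\Phi_{a+1}$ just before Line~\ref{ln:trim}.

An agent $p\ne j$ that loses a token loses exactly one, and had rank at least $a+2$. It still has $N_p(h)\ge B+a+1$ for every $h\le a+1$. Its terms keep their maximum values $B+h$, and its new rank is at least $a+1$. The other agents $p\ne j$ are unaffected.

For $j$, any token that is replaced in $c$ has height at most $a$. The insertion therefore decreases no $N_j(h)$, and it increases $N_j(a+1)$ by one. If Line~\ref{ln:discard} then decreases some $N_j(h)$, all the $B+A$ remaining tokens have height at least $h$, so the corresponding term has its maximum value. Thus the terms of $j$ for $h\le a$ keep their maximum values, and its new rank is at least $a$. Its term for $h=a+1$ was below the maximum before the move, so this term strictly increases.

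By these bounds on the new ranks, Line~\ref{ln:trim} changes none of the terms considered. Hence, $\Phi_1,\dots,\Phi_a$ stay the same and $\Phi_{a+1}$ increases. Each $\Phi_h$ is an integer between $0$ and $n(B+A)=O(n^2A)$, which bounds the number of moves.
\end{proof}

It remains to show that a final configuration contains a plan. An average color is small enough, and the absence of moves forces every small color to serve everyone.

\begin{lemma}\label{lem:stable}
In every configuration, the vector of ranks is certified. From a configuration without moves, one can compute in polynomial time a plan that serves every agent $j$ at level $r_j$.
\end{lemma}

\begin{proof}
Pick a color uniformly at random. Let $J$ consist of the agents $j$ with $r_j\ge1$ that have a token of height at least $r_j$ in this color. Then $|J|\le k+1$, and the tokens $(j,r_j)$, $j\in J$, are pairwise non-conflicting. If $r_j\ge1$, then $\Pr[j\in J]\ge(B+1)/T>1/q$. So the ranks are certified.

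We now choose a color $c$ with at most $k$ tokens, and a plan $P\supseteq c$.

\emph{Case 1: no agent has rank $A$.} The total number of tokens is at most
\[
kq(B+A)=kT+kqA<(k+1)T.
\]
So some color $c$ has at most $k$ tokens. Let $P=c$.

\emph{Case 2: some agent $z$ has rank $A$.} The agents of rank less than $A$ together have at most
\[
(kq-1)(B+A)=kT+kqA-B-A<kT
\]
tokens. So some color $c$ contains at most $k-1$ of these. An agent of rank $A$ has exactly $B+A$ tokens, all of height $A$. Since such tokens of distinct agents conflict, $c$ contains at most one token of an agent of rank $A$. If it contains one, let $P=c$. Otherwise, let $P=c\cup\{(z,A)\}$. In either case, $|c|\le|P|\le k$, and $P$ serves the agents of rank $A$ by (iii).

Finally, consider an agent $j$ with $r_j<A$. If it has a token in $c$, that token has height at most $r_j+1$, and (i) holds. Otherwise, $j$ is not a pivot. Since $(j,c)$ is not a move, $(j,r_j+1)$ conflicts with some $(p,h)\in c$ with $r_p\le r_j+1$. Then $h\le r_p+1\le r_j+2$, and (ii) holds.
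\end{proof}

The two theorems now follow by choosing the grid.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let the grid consist of $0$, $\Lambda$, and all numbers $\dc(i,y)+\dm(i,j)$. It is $0$-fine, and $A=O(n^2|\calM|)$.

For the first claim, enumerate all plans, of which there are $\|I\|^{O(k)}$. For each plan, let $a_j$ be the least level at which it serves $j$, and discard the plan if some agent is not served at any level. Test whether $(a_j)$ is certified. This is a linear program with one variable for each non-conflicting set of at most $k+1$ agents, in which we maximize the smallest probability $\Pr[j\in J]$ among the agents with $a_j\ge1$. (If there is no such agent, the vector is trivially certified.) When the test succeeds, Lemma~\ref{lem:plan} with $\lambda=0$ gives a clustering in the $3$-core.

Some plan passes the test. Indeed, by Lemma~\ref{lem:progress} there is a configuration without moves. The plan that Lemma~\ref{lem:stable} extracts from it has $a_j\le r_j$ for all $j$, and the random set that certifies $(r_j)$ also certifies $(a_j)$.

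For the second claim, configurations have polynomial size. They can be recognized, and their moves can be listed and performed, in polynomial time. Read $(\Phi_1,\dots,\Phi_A)$ as an integer in base $n(B+A)+1$. This objective has polynomially many bits, and by Lemma~\ref{lem:progress} its local maxima are exactly the configurations without moves. Finding one is thus a problem in PLS, and Lemmas~\ref{lem:stable} and~\ref{lem:plan} turn any solution into a clustering in the $3$-core.

The last claim follows by the standard argument of \citet{JPY88}. Suppose that satisfiability can be decided in polynomial time using any routine that returns $3$-core clusterings. A nondeterministic machine can answer each call by guessing and verifying a configuration without moves. It can thus recognize unsatisfiable formulas, so $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
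Let $d_{\min}$ be the smallest positive distance in the definition of $\Delta$. Every positive number $\dc(i,y)+\dm(i,j)$ is at least $d_{\min}$, and $\Lambda\le2\Delta d_{\min}$. Put $\eta=\varepsilon/3$, $w_0=0$, and $w_t=d_{\min}(1+\eta)^{t-1}$ for $t\ge1$, stopping once $w_t\ge\Lambda$. This grid is $\eta$-fine and has $A=O(L)$.

By Lemma~\ref{lem:progress}, Algorithm~\ref{alg:ls} stops after $(nL)^{O(L)}$ moves. Each takes time polynomial in $L$ and the lengths of the input and of $\varepsilon$. Lemmas~\ref{lem:stable} and~\ref{lem:plan} then give a clustering in the $3(1+\eta)=(3+\varepsilon)$-core.
\end{proof}

If the distances take only a bounded number of distinct values, the $0$-fine grid has bounded size. Algorithm~\ref{alg:ls} then reaches the $3$-core in polynomial time for every $k$, even though finding a most cohesive cluster remains NP-hard on such instances.

\subsection{Lower Bound}\label{sec:lower}

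Let $\beta$ be the real root of $\beta^3=2\beta^2+1$, so that $2.2055<\beta<2.2056$.

\begin{theorem}\label{thm:lower}
For the dual metric loss and every $1\le\alpha<\beta$, there is an instance whose $\alpha$-core is empty.
\end{theorem}

The instance poses a dilemma. A cluster of small $\dm$-diameter leaves out agents who can recruit a deviating set. A cluster of large $\dm$-diameter adds so much to the losses of its members that a different center becomes attractive.

\begin{proof}
Put
\[
b=\beta(\beta-1),\qquad g=1-1/\beta,\qquad f=b+1+g.
\]
The equation for $\beta$ says that $\beta b=b+\beta+1$. With $e_x=\beta-1$ and $e_y=\beta-g$, substitution gives
\begin{gather}
1+e_x=g+e_y=\beta,\qquad b+2+e_x=f+e_y=\beta b,\label{eq:wide}\\
\beta(g+e_x)=b+e_x,\qquad \beta(2-g+e_x)=b+2+e_x,\qquad \beta(1+e_y)=f+e_y.\label{eq:narrow}
\end{gather}
Choose $0<\delta<1/\alpha-1/\beta$ and an integer $u$ with $u\delta\ge\beta$. Let $q=3\cdot2^{u-1}$.

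\emph{Centroid metric.} A gadget has four sites $z_{\sigma,t}$ with $\sigma,t\in\{0,1\}$, and we call $\sigma$ the \emph{side} of the site. Sites on the same side are at distance $2$, and sites on opposite sides are at distance $b+1$. There are eight feasible centers $x_{\sigma,t}$ and $y_{\sigma,t}$, at the following distances.
\[
\begin{array}{c|cccc}
 & z_{\sigma,t} & z_{\sigma,1-t} & z_{1-\sigma,t} & z_{1-\sigma,1-t}\\\hline
x_{\sigma,t} & 1 & 1 & b & b+2\\
y_{\sigma,t} & g & 2-g & f & f
\end{array}
\]
In each row, the distance between any two sites lies between the difference and the sum of their entries. Hence, the shortest-path metric on sites and centers preserves all these distances.

\emph{Agents.} Each agent has a site, which determines $\dc$, and a position on the real line, which determines $\dm$. The agents of \emph{layer} $j$ have position $j\delta$. Layer $0$ has $2^{u-1}$ agents at each of the four sites. For $1\le j<u$, layer $j$ has $2^{u-j}$ agents, split evenly between $z_{0,0}$ and $z_{1,0}$. Layer $u$ has one agent, at $z_{0,0}$. The gadget has $2^{u+1}+2^u-1=2q-1$ agents.

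We use two kinds of sets, each of size $q$. First, let $S_{\sigma,t}$ consist of the layer-$0$ agents at $z_{\sigma,0}$, $z_{\sigma,1}$ and $z_{1-\sigma,t}$. With center $x_{\sigma,t}$, the losses at these sites are $1$, $1$ and $b$. Second, for $1\le j\le u$, let $F_{\sigma,j}$ consist of the agents on side $\sigma$ in layers $0,\dots,j-1$, together with all of layer $j$. Its size is $2^u+(2^{u-1}-2^{u-j})+2^{u-j}=q$.

\emph{The instance.} Take $q$ copies of the gadget, and let $k=2q-1$, so that $n/k=q$. Points of different copies are at $\dc$-distance $K=3(b+2+u\delta)$, which exceeds the diameter of a gadget. All copies use the same line for $\dm$.

Fix any clustering. Some copy contains the center of at most one cluster, and from now on we consider only the agents of this copy. Call an agent \emph{stranded} if it is not in such a cluster. A stranded agent has loss at least $K$, so it improves by a factor of more than $\alpha$ in any set and with any center from its own copy.

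If all of layer $0$ is stranded, $S_{0,0}$ deviates. Otherwise, the copy contains the center of exactly one cluster $C$, and $C$ contains an agent of layer $0$. Let $j$ be the highest layer of the copy that meets $C$, and put $E=j\delta$. A member of $C$ at position $p$ has non-centroid loss at least
\[
\mu=\max\{p,E-p\}\le E.
\]
Let $e=e_x$ if the center of $C$ is $x_{\sigma,t}$, and $e=e_y$ if it is $y_{\sigma,t}$.

\emph{Case 1: $E\ge e$.} We claim that $S_{\sigma,1-t}$ deviates with center $x_{\sigma,1-t}$. By \eqref{eq:wide}, its members in $C$ on side $\sigma$ have loss at least $\beta$, and their new loss is $1$. Its members in $C$ at $z_{1-\sigma,1-t}$ have loss at least $\beta b$, and their new loss is $b$. Its other members are stranded. Since $\alpha<\beta$, the claim follows.

\emph{Case 2: $E<e$.} Since $e<\beta\le u\delta$, layer $j+1$ exists, and all of it is stranded. We claim that $F_{1-\sigma,j+1}$ deviates. It uses center $y_{1-\sigma,t}$ if $C$ is centered at $x_{\sigma,t}$, and center $x_{1-\sigma,t}$ if $C$ is centered at $y_{\sigma,t}$.

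Consider a member that is not stranded. It lies on side $1-\sigma$, at a position $p\le E$. Let $D$ and $D'$ be its distances to the old and the new center. For the old center $x_{\sigma,t}$, the pair $(D,D')$ is $(b,g)$ or $(b+2,2-g)$. For the old center $y_{\sigma,t}$, it is $(f,1)$. In each case, $D\ge1$, and \eqref{eq:narrow} gives $\beta(D'+e)=D+e$. Since $\mu\le e$, it follows that $\beta(D'+\mu)\le D+\mu$.

The old loss of this member is at least $D+\mu$. Its new loss is at most
\[
D'+\max\{p,E+\delta-p\}\le D'+\mu+\delta\le\frac{D+\mu}{\beta}+\delta<\frac{D+\mu}{\alpha},
\]
where the last step uses $D+\mu\ge1$ and the choice of $\delta$. Thus every member improves by a factor of more than $\alpha$.

In all cases some set deviates, so the $\alpha$-core is empty.
\end{proof}

\subsection{Weighted Single Metric Loss}\label{sec:weighted}

The factor $3$ in Lemma~\ref{lem:plan} is tight only for two agents that are far apart in $\dc$ but close in $\dm$. A common underlying metric rules this out.

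\begin{theorem}\label{thm:weighted}
For the weighted single metric loss with parameter $\lambda\in[0,1]$, and more generally for every $\lambda$-separated instance, a clustering in the $\frac{3+\lambda}{1+\lambda}$-core exists. Theorems~\ref{thm:exact} and~\ref{thm:quasi} hold for these instances with $3$ replaced by $\frac{3+\lambda}{1+\lambda}$.
\end{theorem}

\begin{proof}
Repeat the proofs of the two theorems, applying Lemma~\ref{lem:plan} with the given $\lambda$. For Theorem~\ref{thm:quasi}, note that $(1+\varepsilon/3)\alpha_\lambda\le\alpha_\lambda+\varepsilon$.
\end{proof}

This bound is below $3$ for all $\lambda>0$. It is also below $2/\lambda$ for all $\lambda\in(0,1)$, since $2(1+\lambda)-\lambda(3+\lambda)=(1-\lambda)(2+\lambda)$. For example, at $\lambda=2/3$ it equals $2.2$, where the bound of \citet{CSY26} is $3$.

\section{Discussion}

The most immediate open question is whether the $3$-core, or the $(3+\varepsilon)$-core, can be reached in polynomial time with no restriction on $k$ or on the aspect ratio. Theorem~\ref{thm:exact} shows that NP-hardness cannot be the obstacle unless $\mathrm{NP}=\mathrm{coNP}$. The difficulty in our approach is that one move may remove many tokens of higher rank, and we have no polynomial bound on the total work that this causes.

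The best existential factor for the dual metric loss now lies between $2.2055$ and $3$, and we have not determined it. In particular, we do not know whether the factor $1+\sqrt2$ of centroid clustering can be matched. It would also be interesting to know whether the factor $3$ is necessary when each center is required to belong to its own cluster.

\begin{thebibliography}{12}

\bibitem[Asadpour et~al.(2012)]{AFS12}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem[Bredereck et~al.(2025)]{BDKP25}
R.~Bredereck, E.~Deltl, L.~Kellerhals, and J.~Peters.
The core in max-loss non-centroid clustering can be empty.
arXiv:2511.19107, 2025.

\bibitem[Caragiannis et~al.(2024)]{CMS24}
I.~Caragiannis, E.~Micha, and N.~Shah.
Proportional fairness in non-centroid clustering.
In \emph{NeurIPS}, pages 19139--19166, 2024.

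\bibitem[Chen et~al.(2019)]{CFLM19}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{ICML}, pages 1032--1041, 2019.

\bibitem[Cookson, Deltl, and Oh(2026a)]{CDO26a}
B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering.
arXiv:2606.07285, 2026.

\bibitem[Cookson, Deltl, and Oh(2026b)]{CDO26b}
B.~Cookson, E.~Deltl, and Y.~Oh.
Optimally selecting representative agents from a metric space.
arXiv:2608.29097, 2026.

\bibitem[Cookson, Shah, and Yu(2026)]{CSY26}
B.~Cookson, N.~Shah, and Z.~Yu.
Unifying proportional fairness in centroid and non-centroid clustering.
arXiv:2601.00447, 2026. Conference version in \emph{NeurIPS} 2025.

\bibitem[Haxell(1995)]{Hax95}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11:245--248, 1995.

\bibitem[Johnson et~al.(1988)]{JPY88}
D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis.
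How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem[Lov\'asz(1966)]{Lov66}
L.~Lov\'asz.
On decomposition of graphs.
\emph{Studia Scientiarum Mathematicarum Hungarica}, 1:237--238, 1966.

\bibitem[Scarf(1967)]{Scarf67}
H.~E. Scarf.
The core of an $N$ person game.
\emph{Econometrica}, 35(1):50--69, 1967.

\end{thebibliography}

\end{document}
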